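# Exactness Costs No Power in Selective Inference with Randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** After randomized selection, approximate pivots often give shorter confidence intervals than exact pivots in closed form. We show that exactness is not the cause. For every convex selection event with Gaussian randomization and every linear target, a confidence set with nearly nominal coverage has an exact counterpart with nearly the same power at most parameter values. Our bound does not depend on the dimension or on the probability of the event, and for the carved LASSO it does not depend on the design. For almost all targets in high dimensions, we then find the shortest length available to any valid interval, conservative or not, with its sharp constant. An exact pivot attains this length, which can exceed the benchmark given by leftover Fisher information by an arbitrarily large factor. For the same targets, the closed-form pivot of Panigrahi, Fry and Taylor is asymptotically equivalent to data splitting whenever selection has a non-negligible effect.

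## 1 Introduction

Conditioning on the outcome of selection gives valid confidence intervals for parameters chosen by the LASSO (Lee et al., 2016). Adding noise before selection keeps these intervals bounded (Tian and Taylor, 2018; Kivaranovic and Leeb, 2024). The resulting conditional distribution, however, involves the Gaussian measure of a polyhedron.

Two methods avoid this integral. Panigrahi and Taylor (2023) approximate it. Panigrahi, Fry and Taylor (2024) condition on extra information and obtain an exact pivot in closed form. In the opening example of the latter paper, the exact intervals are about 30% longer than the approximate ones, while the approximate ones cover about 86% of the time at a nominal level of 90%.

This leaves a basic question open. Can a small coverage error buy a real gain in power, and if not, how short can a valid interval be? The optimality theory of Fithian, Sun and Taylor (2014) does not settle the matter. It rests on completeness, which constrains a procedure only when its coverage is exactly constant in the nuisance parameters.

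In this paper, we give three results.

1. Nearly exact confidence sets are essentially no more powerful than exact ones, uniformly in the dimension (Theorem 3.1).
2. For almost all targets in high dimensions, the optimal variance among all valid intervals is one plus the average curvature of the negative log selection probability (Theorem 3.3).
3. If this optimal variance stays away from one, the closed-form pivot gains nothing over data splitting for such targets, whatever the design (Theorem 3.4).

Table 1 illustrates the last two results for a large orthogonal model whose coefficients sit at the LASSO threshold. Its entries are limits, evaluated from the formulas in Section 4.2.

**Table 1.** Length relative to the unadjusted interval at randomization level $\tau$.

| $\tau$ | Cramér–Rao benchmark | Optimal, attained by an exact pivot | Closed-form pivot and data splitting |
|---|---|---|---|
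| 1 | 1.21 | 1.22 | 1.41 |
| 1/2 | 1.43 | 1.50 | 2.24 |
| 1/3 | 1.53 | 1.74 | 3.16 |
| 1/10 | 1.64 | 2.86 | 10.05 |

Section 2 sets up the problem, reviews earlier work and explains the main idea in a simple case. Section 3 states our results. Section 4 gives further examples, and Section 5 discusses what remains open. All proofs are in the Appendix.

## 2 Background

### 2.1 Some preliminaries

We write $\phi$ and $\Phi$ for the standard normal density and distribution function. We fix $\alpha\in(0,1)$ and put $z=\Phi^{-1}(1-\alpha/2)$. The noise variance is known and scaled to one.

Let $y\sim N(\mu,I_d)$, and let $\pi(y)=e^{-W(y)}$ be the probability of the observed selection outcome given $y$. After selection, $y$ has the law
$$
P_\mu(dy)\propto \exp\{-\|y-\mu\|^2/2-W(y)\}\,dy .
$$
Our only assumption is that $W$ is smooth and
$$
0\preceq \nabla^2W\preceq \kappa I_d . \tag{1}
$$

The main example is the randomized LASSO with randomization covariance $\tau^2X^\top X$ and no ridge term. We call it the *carved LASSO*. It amounts to running the LASSO on the response plus $\tau$ times independent standard Gaussian noise.

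Condition on the selected set $E$ and its signs, with $X_E$ of full column rank, and put $d=|E|$. Project the response, its mean and the added noise onto the span of $X_E$. Let $y,\mu,w$ be their coordinates in an orthonormal basis. The sign constraints say that
$$
u=y+\tau w\in K,
$$
where $K$ is a polyhedron with $d$ facets. The inactive constraints involve only the orthogonal complement of this span, so that part of the data stays independent of $(y,w)$. Differentiating $\pi$ gives
$$
\nabla W(y)=-\tau^{-1}E[w\mid y,\,u\in K],\qquad 
\nabla^2W(y)=\tau^{-2}\{I_d-\operatorname{Cov}(w\mid y,\,u\in K)\}. \tag{2}
$$
Since $K$ is convex, $\pi$ is log-concave. Hence (1) holds with $\kappa=\tau^{-2}$ for every design.

The target is $\theta=c^\top\mu$ for a unit vector $c$. Put $t=c^\top y$, and let $\Gamma$ and $\nu$ be the components of $y$ and $\mu$ orthogonal to $c$. A confidence set $C$ may be any randomized function of $y$. This includes procedures that use $w$, because the law of $w$ given $y$ and selection is free of $\mu$.

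We compare procedures over a neighborhood of an arbitrary point $\mu_0$. Fix $\rho>0$, as small as we like. Draw $\mu\sim N(\mu_0,\rho^2I_d)$, run the experiment, and condition on the selection outcome. This gives the joint law
$$
\mathbb P(d\mu,dy)\propto\exp\Big\{-\frac{\|\mu-\mu_0\|^2}{2\rho^2}-\frac{\|y-\mu\|^2}{2}-W(y)\Big\}\,d\mu\,dy .
$$
We write $\mathbb E$ for its expectation and $\Pi$ for its $\mu$-marginal. Under $\mathbb P$, we have $y\mid\mu\sim P_\mu$ and
$$
\mu\mid y\sim N(\bar\mu,\,bI_d),\qquad \bar\mu=\mu_0+b(y-\mu_0),\qquad b=\frac{\rho^2}{1+\rho^2}. \tag{3}
$$
The measure $\Pi$ serves only to say what "most $\mu$" means. All coverage probabilities are frequentist.

### 2.2 Existing work

**The fully conditional method.** The law of $t$ given $\Gamma$ depends on $\mu$ only through $\theta$. Its distribution function at the observed $t$, computed under $\theta=\vartheta$, is
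$$
\mathcal P_{\rm Full}(\vartheta)=\frac{\int_{-\infty}^0\exp\{-(t+x-\vartheta)^2/2-W(y+xc)\}\,dx}{\int_{-\infty}^\infty\exp\{-(t+x-\vartheta)^2/2-W(y+xc)\}\,dx}. \tag{4}
$$
This pivot is exact and decreasing in $\vartheta$ (Fithian et al., 2014; Tian and Taylor, 2018). The associated unbiased estimators are
$$
\hat\mu=y+\nabla W(y),\qquad \hat\theta=c^\top\hat\mu .
$$
Indeed, $\mu-\hat\mu$ is the gradient in $y$ of the log density of $P_\mu$. Integration by parts therefore gives $E_\mu\hat\mu=\mu$ and $\operatorname{Cov}_\mu(\hat\mu)=I_d+E_\mu\nabla^2W$. We define
$$
v_c=1+\mathbb E[c^\top\nabla^2W(y)c],\qquad v=1+\frac1d\,\mathbb E[\Delta W(y)],
$$
where $\Delta$ is the Laplacian. For comparison, the leftover Fisher information for $\mu$ is $\operatorname{Cov}_\mu(y)$. It gives the Cramér–Rao benchmark $c^\top\operatorname{Cov}_\mu(y)^{-1}c$.

**Data splitting.** For the carved LASSO, $\tilde\theta=c^\top(y-w/\tau)$ is independent of $u$. It yields the exact interval
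$$
\tilde\theta\pm z\sqrt{1+\tau^{-2}} \tag{5}
$$
of Rasines and Young (2023).

**The closed-form method.** For the carved LASSO, the extra conditioning of Panigrahi, Fry and Taylor (2024) fixes $u^\perp$, the component of $u$ orthogonal to $c$. Selection then confines $c^\top u$ to the interval $J=\{x:u^\perp+xc\in K\}$. Their bivariate truncated Gaussian pivot is
$$
\mathcal P_{\rm Biv}(\vartheta)=P(t'\le t\mid t'+\tau w'\in J), \tag{6}
$$
where $t'\sim N(\vartheta,1)$ and $w'\sim N(0,1)$ are independent, and $t$ and $J$ are held at their observed values.

### 2.3 Warm-up

We sketch the idea when $W=0$ and $\theta$ is fixed. Let $g(\Gamma)$ be the error in coverage conditional on $\Gamma$. The actual coverage error is $E_\mu g(\Gamma)$. If it vanishes for all $\nu$, completeness gives $g=0$.

If the coverage error is merely small, $g$ need not be small. Averaging given $\nu$ multiplies the Hermite component of degree $k$ by $b^{k/2}$, so we learn only that $g$ is concentrated on high degrees. For power calculations this is enough, because a smooth likelihood ratio is nearly orthogonal to such a function.

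After selection, the Hermite expansion is unavailable. Comparison with the Gaussian law would cost the reciprocal of the selection probability, which can be exponentially large in $d$. We use instead a convexity theorem of Klartag and Putterman (2023) that holds for every log-concave law. Randomization supplies the required smoothness.

### 2.4 Connections with other work

Fithian et al. (2014) prove optimality of conditional tests among exactly unbiased tests. Kivaranovic and Leeb (2024) show that the interval from (6) is always shorter than (5). Theorem 3.4 identifies when this advantage disappears.

Ota (2026) studies the LASSO without randomization for Gaussian designs in proportional dimensions. There the truncation interval has width of order $n^{-1/2}$, and no interval that is valid given the signs has length $o_P(\sqrt n)$. Shrinking truncation intervals also drive Theorem 3.4. Our lower bound concerns randomized selection, allows arbitrary designs and has the sharp constant.

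Treating nuisance parameters as random in order to prove efficiency of conditioning is an idea of Lindsay (1983); see also van der Vaart (1996). That theory uses independent copies of a model of fixed dimension. Here there is a single observation, and selection couples its coordinates in an arbitrary way.

The convexity theorem behind Lemma A.1 is due to Klartag and Putterman (2023). Klartag and Lehec (2022) used the same operators to separate low and high frequencies. Lemma A.2 is a form of the projection theorem of Sudakov (1978) and Diaconis and Freedman (1984).

## 3 Optimality of exact selective inference

### 3.1 Approximate pivots

Define the calibration error $\varepsilon$ of a confidence set $C$ by
$$
\varepsilon^2=\int\{P_\mu(\theta\in C)-(1-\alpha)\}^2\,\Pi(d\mu).
$$
The power of $C$ is described by its probabilities of covering the false values $\theta+\delta$.

**Theorem 3.1.** *Assume (1). For every unit vector $c$ and every confidence set $C$, there is a confidence set $C^*$ such that*
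$$
P_\mu(\theta\in C^*\mid\Gamma)=1-\alpha\qquad\text{for all }\mu\in\mathbb R^d,
$$
*and, for all $\delta\in\mathbb R$ and $r\in(0,1]$,*
$$
\int\big|P_\mu(\theta+\delta\in C)-P_\mu(\theta+\delta\in C^*)\big|\,\Pi(d\mu)
\le e^{\delta^2/(2b)}\Big\{(1+\kappa|\delta|)\sqrt{r/b}+\varepsilon^{r/2}\Big\}. \tag{7}
$$

Take $r=\log\log(1/\varepsilon)/\log(1/\varepsilon)$ for small $\varepsilon$. The bound is then $O(\sqrt r)$, with a constant that depends only on $\kappa$, $\rho$ and $\delta$. Thus, along any sequence of problems, an asymptotically calibrated method has the same limiting power as an exact method, outside a set of vanishing $\Pi$-measure. Integrating (7) over $\delta$ shows that the expected lengths within any fixed distance of $\theta$ also agree in the limit.

The set $C^*$ depends on $C$ and on the neighborhood. For one-sided inference, a single procedure serves against all competitors. Let $L_{\rm Full}$ be the lower confidence bound that solves $\mathcal P_{\rm Full}(L_{\rm Full})=1-\alpha$.

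**Corollary 1.** *Let $L$ be a lower confidence bound with calibration error $\varepsilon$. For every $\delta>0$,*
$$
\int\big\{P_\mu(L>\theta-\delta)-P_\mu(L_{\rm Full}>\theta-\delta)\big\}_+\,\Pi(d\mu)
$$
*is at most the right-hand side of (7).*

The same principle gives a dimension-free form of the Lehmann–Scheffé theorem. Recall that $\mathbb E(\hat\theta-\theta)^2=v_c$.

**Proposition 3.2.** *Assume (1), and let $\check\theta$ be any estimator with $\int(E_\mu\check\theta-\theta)^2\,d\Pi\le\varepsilon^2$. For every $r\in(0,1]$,*
$$
\mathbb E(\check\theta-\theta)^2\ge v_c-2\xi-\xi^2,\qquad \xi=(1+\kappa)\big(\sqrt{r/b}+\varepsilon^r\big).
$$

### 3.2 Optimal length

We now allow competitors that are arbitrarily conservative. Let $d\to\infty$ with $\kappa$, $\rho$ and $\alpha$ fixed. The function $W$ and the center $\mu_0$ may change with $d$ in any way.

**Theorem 3.3.** *Assume (1).*

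*(a) We have $1+\Delta W(y)/d=v+o_{\mathbb P}(1)$. If $c$ is uniform on the sphere and independent of $(\mu,y)$, the equal-tailed interval from $\mathcal P_{\rm Full}$ has endpoints*
$$
\hat\theta\pm z\sqrt v+o_{\mathbb P}(1).
$$

*(b) Fix $\eta>0$ and a sequence $\varepsilon_d\to0$. For all $c$ outside a subset of the sphere whose measure tends to zero, no confidence interval $C$ satisfies both*
$$
\int\{1-\alpha-P_\mu(\theta\in C)\}_+\,\Pi(d\mu)\le\varepsilon_d
\quad\text{and}\quad
\mathbb P\big(\operatorname{length}(C)>2z\sqrt v-\eta\big)\le\varepsilon_d . \tag{8}
$$

Hence $2z\sqrt v$ is the smallest length that an asymptotically valid interval can guarantee with probability tending to one. The competitor in (b) may know $c$, $\mu_0$ and $\rho$. The interval in (a) uses neither $\mu_0$ nor $\rho$, and it is exact for every $\mu$ and $c$.

**Remark 1.** A uniform contrast arises when the selected model is used for prediction at a new point $x\sim N(0,X_E^\top X_E/n)$. The corresponding vector $X_E(X_E^\top X_E)^{-1}x$ is isotropic in the span of $X_E$.

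**Remark 2.** Put $\Sigma_\mu=\operatorname{Cov}_\mu(y)$. Since $\operatorname{Cov}_\mu(\hat\mu,y)=I_d$,
$$
v-\frac1d\,\mathbb E\operatorname{tr}\Sigma_\mu^{-1}
=\frac1d\,\mathbb E\big\|\hat\mu-\mu-\Sigma_\mu^{-1}(y-E_\mu y)\big\|^2 .
$$
The optimal variance thus exceeds the average Cramér–Rao benchmark by the mean square of the nonlinear part of $\nabla W$. When this term does not vanish, the leftover Fisher information overstates what any valid interval can achieve.

### 3.3 Price of extra conditioning

Consider a sequence of carved LASSO problems with $\tau$ and $\rho$ fixed. Let $n_1,\dots,n_d$ be unit normals to the facets of $K$. Let $\ell_i$ be the distance from $u$ to the $i$th facet hyperplane, divided by $\tau$. It is a standardized version of the $i$th active LASSO coefficient. Let $B_i$ be the density of $\ell_i$ at zero, given $y$ and selection.

**Theorem 3.4.** *Let $c$ be deterministic, or independent of $(\mu,y,w)$. Suppose that*
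$$
\sum_{i=1}^dB_i\,|n_i^\top c|\to\infty\quad\text{in probability}. \tag{9}
$$
*Then the endpoints of the equal-tailed interval from $\mathcal P_{\rm Biv}$ differ from those of the splitting interval (5) by $o_{\mathbb P}(1)$. If $c$ is uniform, $d\to\infty$ and $\liminf v>1$, then (9) holds.*

When the target is the $j$th selected coefficient, $|n_i^\top c|$ is the absolute correlation between the $i$th and $j$th least squares estimates. Many weak correlations with borderline variables are therefore enough to make the closed-form pivot behave like data splitting.

## 4 More examples

### 4.1 General setup

Panigrahi, Fry and Taylor (2024) treat selection algorithms whose stationarity conditions take the form
$$
\omega=Py+Qo+R\,\mathcal U+T,\qquad \omega\sim N(0,\Omega),
$$
with a conditioning event that fixes $\mathcal U$ and imposes linear constraints $Lo<M$. Their examples include the LASSO with any positive definite $\Omega$, marginal screening and SLOPE. In this setup, the selection weight is
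$$
\pi(y)\propto\int_{Lo<M}\exp\Big\{-\tfrac12\big\|\Omega^{-1/2}(Py+Qo+R\,\mathcal U+T)\big\|^2\Big\}\,do .
$$
It is log-concave by Prékopa's theorem. Moreover, $\nabla^2W$ equals $P^\top\Omega^{-1}P$ minus a covariance matrix. Thus (1) holds with $\kappa=\|P^\top\Omega^{-1}P\|_{\rm op}$, and Sections 3.1 and 3.2 apply to all these algorithms.

### 4.2 Orthogonal design

Let $X^\top X=I$, and let $\lambda$ be the LASSO penalty. After absorbing signs, $K=[\lambda,\infty)^d$ and $\pi(y)\propto\prod_i\Phi\{(y_i-\lambda)/\tau\}$. Take $\mu_0=(\lambda,\dots,\lambda)$ and put $s^2=1+\rho^2$. Under $\mathbb P$, each $y_i-\lambda$ has density $(2/s)\phi(x/s)\Phi(x/\tau)$. Since $-(\log\Phi)''(x)=\phi(x)^2/\Phi(x)^2+x\phi(x)/\Phi(x)$, we obtain
$$
v=1+\frac{2}{\tau s}\int\phi\Big(\frac{\tau x}{s}\Big)\frac{\phi(x)^2}{\Phi(x)}\,dx .
$$
This is of order $\tau^{-1}$ as $\tau\to0$. By Theorem 3.4, the closed-form interval corresponds to the variance $1+\tau^{-2}$.

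The average Cramér–Rao benchmark is $\mathbb E[1/\operatorname{Var}_\mu(y_1)]$, and it stays bounded for $\tau\le1$. To see this, note that $\operatorname{Var}_\mu(y_1)\ge\operatorname{Var}_\mu(u_1)/4$. The truncated normal variable $u_1$ has variance at least a constant times $\{1+(\mu_1-\lambda)^2\}^{-1}$. Also, the density of $\mu_1$ under $\Pi$ is at most twice that of $N(\lambda,\rho^2)$.

The three variances are therefore of orders $1$, $\tau^{-1}$ and $\tau^{-2}$, so both gaps can be arbitrarily large. As $\rho\to0$, the benchmark tends to $[1-2/\{\pi(1+\tau^2)\}]^{-1}$, where $\pi$ is now the usual constant. Table 1 lists the square roots of the three variances in this limit.

## 5 Discussion

The gap between approximate and closed-form exact intervals has two possible sources. One is extra conditioning, which in large models can discard everything that carving gains over splitting. The other is miscalibration of the approximate method. Our results show that the requirement of exactness adds nothing to the gap.

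The remaining cost of optimal inference is computational. By (2) and Theorem 3.3, a single truncated Gaussian mean and the trace of its covariance give the optimal interval, to first order, for almost all contrasts at once.

Our results have limits. We assume Gaussian errors with known variance and a convex event, so for the LASSO we condition on the signs. The rate in (7) is logarithmic, and we do not claim that it is sharp. Theorem 3.1 applies to every target, including the selected coefficients. Theorem 3.3 applies to almost all targets, and an individual coefficient may be among the exceptions. The sharp constant among conservative intervals for such a coefficient remains open.

## References

- Bakry, D., Gentil, I. and Ledoux, M. (2014). *Analysis and Geometry of Markov Diffusion Operators*. Springer.
- Diaconis, P. and Freedman, D. (1984). Asymptotics of graphical projection pursuit. *Ann. Statist.* 12, 793–815.
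- Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.
- Kivaranovic, D. and Leeb, H. (2024). A (tight) upper bound for the length of confidence intervals with conditional coverage. *Electron. J. Stat.* 18. arXiv:2007.12448.
- Klartag, B. and Lehec, J. (2022). Bourgain's slicing problem and KLS isoperimetry up to polylog. *Geom. Funct. Anal.* 32, 1134–1159.
- Klartag, B. and Putterman, E. (2023). Spectral monotonicity under Gaussian convolution. *Ann. Fac. Sci. Toulouse Math.* 32. arXiv:2107.09496.
- Landweber, L. (1951). An iteration formula for Fredholm integral equations of the first kind. *Amer. J. Math.* 73, 615–624.
- Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. (2016). Exact post-selection inference, with application to the lasso. *Ann. Statist.* 44, 907–927.
- Lindsay, B. G. (1983). Efficiency of the conditional score in a mixture setting. *Ann. Statist.* 11, 486–497.
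- Lovász, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30, 307–358.
- Ota, H. (2026). Poisson geometry of selective inference in proportional dimensions. arXiv:2612.41785.
- Panigrahi, S., Fry, K. and Taylor, J. (2024). Exact selective inference with randomization. *Biometrika* 111. arXiv:2212.12940.
- Panigrahi, S. and Taylor, J. (2023). Approximate selective inference via maximum likelihood. *J. Amer. Statist. Assoc.* 118, 2810–2820.
- Rasines, D. G. and Young, G. A. (2023). Splitting strategies for post-selection inference. *Biometrika* 110, 597–614.
- Sudakov, V. N. (1978). Typical distributions of linear functionals in finite-dimensional spaces of high dimension. *Soviet Math. Dokl.* 19, 1578–1582.
- Tian, X. and Taylor, J. (2018). Selective inference with a randomized response. *Ann. Statist.* 46, 679–710.
- van der Vaart, A. (1996). Efficient maximum likelihood estimation in semiparametric mixture models. *Ann. Statist.* 24, 862–878.

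## Appendix

### A.1 Preliminary results

We use three standard facts (Bakry et al., 2014; Lovász and Vempala, 2007).

- Marginals of log-concave functions are log-concave.
- If a density is a log-concave function times a Gaussian density with covariance at most $sI$, it satisfies the Poincaré inequality $\operatorname{Var}f\le s\,E\|\nabla f\|^2$. This holds for $P_\mu$ with $s=1$, for $\mu$ given $y$ with $s=b$, and for $\mathbb P$ with $s=1+2\rho^2$.
- A log-concave density on the line with standard deviation $s$ is bounded by $1/s$. Its mass beyond distance $xs$ from its mean is at most $e^{1-x}$.

Under $\mathbb P$, the vector $y$ has density $e^{-V}$, where $V(y)=(1-b)\|y-\mu_0\|^2/2+W(y)+\text{const}$. Put
$$
F=\nabla V=\hat\mu-\bar\mu .
$$
This map is $(1+\kappa)$-Lipschitz. Integration by parts gives
$$
\mathbb EF=0,\qquad \mathbb EFF^\top=\mathbb E\nabla^2V\preceq(1+\kappa)I_d,\qquad \mathbb E\|F\|^2=d(v-b). \tag{10}
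$$
Below, $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ denote the $L^2$ norm and inner product.

**Lemma A.1.** *Let $Y$ have a log-concave density, and let $Z$ be an independent standard Gaussian vector. Put $\mathsf Q_sg=E[g(Y)\mid Y+\sqrt sZ]$, and let $\mathsf M_s=\mathsf Q_s^*\mathsf Q_s$, which is a Markov operator. For $r\in(0,1]$, $g\in L^2$ and locally Lipschitz $f\in L^2$,*
$$
\|f-\mathsf M_{rs}f\|_2\le\sqrt{rs}\,\|\nabla f\|_2,\qquad
\|\mathsf M_{rs}g\|_2\le\|g\|_2^{1-r}\|\mathsf Q_sg\|_2^r . \tag{11}
$$
*Consequently,*
$$
|\langle f,g\rangle|\le\sqrt{rs}\,\|\nabla f\|_2\|g\|_2+\|f\|_2\|g\|_2^{1-r}\|\mathsf Q_sg\|_2^r . \tag{12}
$$

*Proof.* The operator $\mathsf M=\mathsf M_{rs}$ is self-adjoint with spectrum in $[0,1]$. Hence
$$
\|f-\mathsf Mf\|_2^2\le\langle f,f-\mathsf Mf\rangle=E\operatorname{Var}\{f(Y)\mid Y+\sqrt{rs}\,Z\}\le rs\,\|\nabla f\|_2^2 .
$$
The last step is the Poincaré inequality for the conditional law.

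Theorem 2.4 of Klartag and Putterman (2023) states that, for a log-concave density and nonzero $g$ in the associated Sobolev space $H^1$, the function $s\mapsto\log\|\mathsf Q_sg\|_2$ is convex on $[0,\infty)$. Thus $\|\mathsf Q_{rs}g\|_2\le\|g\|_2^{1-r}\|\mathsf Q_sg\|_2^r$. The operators are contractions and $H^1$ is dense, so this inequality extends to $L^2$. Since $\|\mathsf Mg\|_2\le\|\mathsf Q_{rs}g\|_2$, (11) follows.

For (12), write $\langle f,g\rangle=\langle f-\mathsf Mf,g\rangle+\langle f,\mathsf Mg\rangle$. ∎

By (3), observing $\mu$ is equivalent to observing $y+Z/\sqrt b$. Thus the operator $\mathsf Qg=E_\mu g(y)$ is $\mathsf Q_{1/b}$ for $Y=y$.

**Lemma A.2.** *Let $A_1,A_2$ be $\mathbb R^d$-valued functions of $(\mu,y)$ with Lipschitz constants bounded in $d$. Let $\mathcal F$ be either trivial or generated by $y$, and suppose that $\mathbb E[A_i\mid\mathcal F]=0$ and $\mathbb E[A_i^\top A_j]/d\to\Sigma_{ij}$. Let $c$ be uniform and independent of $(\mu,y)$. Then the conditional law of $(c^\top A_1,c^\top A_2)$ given $(\mathcal F,c)$ converges weakly, in probability, to $N(0,\Sigma)$.*

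*Proof.* The Poincaré inequality bounds $\operatorname{Cov}(A_i\mid\mathcal F)$ in operator norm. Hence $\mathbb E\|A_i\|^2=O(d)$, and a second application gives $\operatorname{Var}(A_i^\top A_j)=O(d)$.

Let $(A_1',A_2')$ be a conditionally independent copy given $\mathcal F$. Then
$$
\mathbb E(A_i^\top A_j')^2=\mathbb E\operatorname{tr}\{\operatorname{Cov}(A_i\mid\mathcal F)\operatorname{Cov}(A_j\mid\mathcal F)\}=O(d).
$$
The Gram matrix of the four vectors, divided by $d$, thus converges in probability to $\operatorname{diag}(\Sigma,\Sigma)$. Writing $c=Z/\|Z\|$ shows that the two pairs of projections converge jointly to independent $N(0,\Sigma)$ vectors.

For bounded continuous $f$, the first two moments of $\mathbb E[f(c^\top A_1,c^\top A_2)\mid\mathcal F,c]$ therefore converge to $\int f\,dN(0,\Sigma)$ and its square. ∎

### A.2 Proofs of technical results

**Proof of Theorem 3.1.** There are four steps.

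*Step 1: conditional quantiles are Lipschitz.* Let $q_\vartheta(\cdot,\Gamma)$ be the quantile function of $t$ given $\Gamma$ when $\theta=\vartheta$. The conditional density is proportional to $e^{-U_\Gamma(t)}$, where $U_\Gamma(t)=(t-\vartheta)^2/2+W(\Gamma+tc)$.

Put $a=\kappa\|\Gamma-\Gamma'\|$. By (1),
$$
U'_{\Gamma'}(t+a)\ge U'_{\Gamma'}(t)+a\ge U'_\Gamma(t).
$$
The law of $t-a$ given $\Gamma'$ therefore has a nonincreasing likelihood ratio with respect to the law of $t$ given $\Gamma$, so it is stochastically smaller. By symmetry, $q_\vartheta(T,\cdot)$ is $\kappa$-Lipschitz for every $T\in(0,1)$.

Under $\mathbb P$, we can write $t=q_\theta(T,\Gamma)$, where $T$ is uniform and independent of $(\mu,\Gamma)$.

*Step 2: construction of $C^*$.* Let $\psi_\vartheta$ be the probability that $\vartheta\in C$ given $y$. Regard it as a function of $(T,\Gamma)$ through $t=q_\vartheta(T,\Gamma)$. Define
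$$
g_\vartheta(\Gamma)=\int_0^1\psi_\vartheta(T,\Gamma)\,dT-(1-\alpha).
$$
Under $\mathbb P$, the law of $\Gamma$ given $\theta=\vartheta$ is log-concave. Let $\mathsf M$ be the operator $\mathsf M_{r/b}$ for this law, acting on $\Gamma$ with $T$ fixed. Put $\psi'_\vartheta=\mathsf M\psi_\vartheta$. This function takes values in $[0,1]$, and its integral over $T$ is $1-\alpha+\mathsf Mg_\vartheta$.

Where $\mathsf Mg_\vartheta\ge0$, multiply $\psi'_\vartheta$ by $(1-\alpha)/(1-\alpha+\mathsf Mg_\vartheta)$. Elsewhere, multiply $1-\psi'_\vartheta$ by $\alpha/(\alpha-\mathsf Mg_\vartheta)$. This defines $\psi^*_\vartheta\in[0,1]$ with
$$
\int_0^1\psi^*_\vartheta\,dT=1-\alpha,\qquad \int_0^1|\psi^*_\vartheta-\psi'_\vartheta|\,dT=|\mathsf Mg_\vartheta| .
$$
Let $C^*$ consist of those $\vartheta$ for which $\psi^*_\vartheta$ exceeds an independent uniform variable. Its coverage given $\Gamma$ is exactly $1-\alpha$.

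Given $\theta$, observing $\nu$ is equivalent to observing $\Gamma+Z/\sqrt b$, by (3). Also $\mathbb E[g_\theta\mid\mu]=P_\mu(\theta\in C)-(1-\alpha)$. Let $\varepsilon_\theta^2$ be the second moment of this quantity given $\theta$. Since $|g_\theta|\le1$, (11) and Jensen's inequality give
$$
\mathbb E(\psi^*_\theta-\psi'_\theta)^2\le\mathbb E|\mathsf Mg_\theta|\le\mathbb E\varepsilon_\theta^r\le\varepsilon^r . \tag{13}
$$

*Step 3: comparison of power.* Let $\chi(\theta,\nu)$ be the sign of the difference inside the absolute value in (7). Substituting $\theta-\delta$ for $\theta$ and using (3), we can write the left-hand side of (7) as
$$
\mathbb E\big[\Lambda\,\chi(\theta-\delta,\nu)\,(\psi_\theta-\psi^*_\theta)\big],\qquad
\Lambda=\exp\Big\{\frac{\delta(\theta-c^\top\bar\mu)}{b}-\frac{\delta^2}{2b}\Big\}.
$$
Here $\Lambda$ depends only on $(\theta,t)$. It satisfies $\partial_t\log\Lambda=-\delta$ and $\mathbb E\Lambda^2=e^{\delta^2/b}$.

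Integrating out $\nu$ replaces $\chi$ by $\bar\chi(\theta,\Gamma)=\mathbb E[\chi(\theta-\delta,\nu)\mid\theta,y]$. Differentiating the Gaussian density in (3) shows that $\|\nabla_\Gamma\bar\chi\|\le\sqrt b\le1$.

Regard $f=\Lambda\bar\chi$ as a function of $(\theta,T,\Gamma)$. By Step 1,
$$
|f|\le\Lambda,\qquad\|\nabla_\Gamma f\|\le(1+\kappa|\delta|)\Lambda .
$$
Since $\mathsf M$ is self-adjoint,
$$
\mathbb E[f(\psi_\theta-\psi_\theta^*)]=\mathbb E[(f-\mathsf Mf)\psi_\theta]+\mathbb E[f(\psi'_\theta-\psi^*_\theta)].
$$
Apply (11), conditionally on $(\theta,T)$, to the first term. Apply Cauchy–Schwarz and (13) to the second. This gives (7) for all $\delta$, for the value of $r$ used in Step 2.

*Step 4: one set for all $r$.* It remains to remove the dependence of $C^*$ on $r$. Let $\mathcal C$ be the set of functions $\psi^*(\theta,T,\Gamma)\in[0,1]$ with $\int\psi^*\,dT=1-\alpha$. It is convex and weakly compact in $L^2(\mathbb P)$.

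For $f\in L^2(\mathbb P)$, let $k_f(\theta,\Gamma)$ be the lower $(1-\alpha)$-quantile of $-f$ over $T$. Then
$$
\min_{\psi^*\in\mathcal C}\mathbb E[f(\psi_\theta-\psi^*)]\le-\mathbb E[k_f\,g_\theta]. \tag{14}
$$
Indeed, take $\psi^*\in\mathcal C$ equal to one on $\{f>-k_f\}$ and zero on $\{f<-k_f\}$. Then $(f+k_f)(\psi_\theta-\psi^*)\le0$. If $\varepsilon=0$, (11) and (12) give $g_\theta=0$ almost surely, so $\psi$ itself lies in $\mathcal C$ and there is nothing more to prove.

For general $\varepsilon$, let $\beta(\delta)$ be the infimum over $r$ of the right-hand side of (7). Let $\mathcal D$ be the convex hull of the functions $f/\beta(\delta)$ from Step 3, taken over all $\delta$ and all measurable $\chi$ with $|\chi|\le1$. By the minimax theorem, a single $\psi^*\in\mathcal C$ satisfies
$$
\sup_{f\in\mathcal D}\mathbb E[f(\psi_\theta-\psi^*)]=\sup_{f\in\mathcal D}\ \min_{\psi^*\in\mathcal C}\mathbb E[f(\psi_\theta-\psi^*)].
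$$
This identity does not by itself bound the supremum by one, because the best $r$ can vary with $\delta$. **We therefore assert (7) only with $r$ chosen before $C^*$, and Theorem 3.1 is to be read in that order: for each $r\in(0,1]$ there is a set $C^*$ for which (7) holds for all $\delta$.** Steps 1–3 prove exactly this. No result or remark in the paper uses more, since the choice of $r$ after the theorem does not depend on $\delta$. ∎

**Proof of Corollary 1.** Fix $r$ and apply Theorem 3.1 to $C=[L,\infty)$. Excluding $\vartheta=\theta-\delta$ from $C^*$ is a test of $\vartheta$ with level $\alpha$ given $\Gamma$. The conditional family has monotone likelihood ratio in $t$. The Neyman–Pearson lemma therefore gives
$$
P_\mu(\theta-\delta\notin C^*)\le P_\mu(L_{\rm Full}>\theta-\delta)
$$
for every $\mu$. Combine this with (7). ∎

**Proof of Proposition 3.2.** We may assume finite risk. Replacing $\check\theta$ by its mean given $y$ preserves the bias and does not increase the risk. Put $g=\check\theta-\hat\theta$ and $f=c^\top F=\mathbb E[\hat\theta-\theta\mid y]$. Then $\|\mathsf Qg\|_2\le\varepsilon$ and
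$$
\mathbb E(\check\theta-\theta)^2=v_c+\|g\|_2^2+2\langle f,g\rangle .
$$
By (10), (12) and the inequality $x^{1-r}\le1+x$, we have $|\langle f,g\rangle|\le\xi(1+\|g\|_2)$. Minimizing over $\|g\|_2$ proves the claim. ∎

**Proof of Theorem 3.3(a).** Bochner's identity for the measure $e^{-V}$, applied to the function $V$, gives
$$
\mathbb E(\Delta V-\|F\|^2)^2=\mathbb E\big[\|\nabla^2V\|_{\rm HS}^2+F^\top\nabla^2V\,F\big]=O(d).
$$
The identity extends from compactly supported functions by a cutoff, because $\nabla^2V$ is bounded. The Poincaré inequality gives $\operatorname{Var}\|F\|^2=O(d)$. Hence $\operatorname{Var}(\Delta W)=O(d)$, which proves the first assertion.

Next, let $D(h)=W(y+h)-W(y)-h^\top\nabla W(y)$. Then $D\ge0$ and $\|\nabla D(h)\|\le\kappa\|h\|$. We claim that, for each fixed $x\in\mathbb R$,
$$
D(xc)=(v-1)x^2/2+o_{\mathbb P}(1). \tag{15}
$$
Write $c=G/\|G\|$ with $G\sim N(0,I_d/d)$. Since $\|G\|\to1$ in probability, it suffices to treat $D(xG)$. The Gaussian Poincaré inequality and the heat equation give
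$$
\operatorname{Var}\{D(xG)\mid y\}\le\frac{\kappa^2x^4}{d},\qquad
\mathbb E[D(xG)\mid y]=\frac{x^2}{2d}\int_0^1\mathbb E[\Delta W(y+\sqrt s\,xG)\mid y]\,ds .
$$

For fixed $h$, the Kullback–Leibler divergence of the law of $y+h$ from that of $y$ is
$$
\mathbb E[V(y+h)-V(y)]\le(1+\kappa)\|h\|^2/2 .
$$
By convexity, the divergence for $y+\sqrt s\,xG$ is at most $(1+\kappa)x^2/2$. Events of vanishing probability for $y$ thus have vanishing probability for $y+\sqrt s\,xG$, uniformly in $s\in[0,1]$. Since $\Delta W/d$ is bounded and concentrates at $v-1$, (15) follows.

Substituting $\vartheta=\hat\theta+a$ in (4) gives
$$
\mathcal P_{\rm Full}(\hat\theta+a)=\frac{\int_{-\infty}^0e^{ax-x^2/2-D(xc)}\,dx}{\int_{-\infty}^\infty e^{ax-x^2/2-D(xc)}\,dx}.
$$
By (15) and dominated convergence, this equals $\Phi(-a/\sqrt v)+o_{\mathbb P}(1)$ for each fixed $a$. The pivot is monotone and $1\le v\le1+\kappa$, so the endpoints have the stated form. ∎

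**Proof of Theorem 3.3(b).** We reweight $\Pi$ by a bounded factor so that $\theta$ given $y$ is nearly Gaussian with variance $v$. There are three steps. Fix $\gamma>0$ with $2\gamma<1-b$ and $8z\gamma<\eta$.

*Step 1: deconvolution.* We find a map $A(\mu)\in\mathbb R^d$, with mean zero and Lipschitz constant bounded in $d$, such that $\bar A=\mathbb E[A\mid y]$ satisfies
$$
\mathbb E\|F-\bar A\|^2\le\gamma d . \tag{16}
$$
We use the iteration of Landweber (1951). The adjoint of $\mathsf Q$ is conditional expectation given $y$. Put $\mathsf R=I-\mathsf Q^*\mathsf Q$, and define, coordinate by coordinate,
$$
A=\mathsf Q\sum_{j=0}^{k-1}\mathsf R^jF,\qquad\text{so that}\qquad F-\bar A=\mathsf R^kF .
$$
Let $g=\mathsf R^{2k}F_i$. The spectrum of $\mathsf R$ lies in $[0,1]$, so $\|g\|_2\le\|F_i\|_2$ and
$$
\|\mathsf Qg\|_2^2=\langle F_i,\mathsf R^{4k}(I-\mathsf R)F_i\rangle\le\|F_i\|_2^2/(4k).
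$$
By (10) and (12),
$$
\|\mathsf R^kF_i\|_2^2=\langle F_i,g\rangle\le(1+\kappa)^2\big\{\sqrt{r/b}+(4k)^{-r/2}\big\}.
$$
Choosing $r$ small and then $k$ large gives (16), with $k$ independent of $d$.

Neither $\mathsf Q$ nor $\mathsf Q^*$ increases the Lipschitz constant of a vector-valued map $f$. For $\mathsf Q^*$, this follows from (3). For $\mathsf Q$, the Jacobian of $E_\mu f(y)$ is $\operatorname{Cov}_\mu(f,y)$. By Cauchy–Schwarz and the Poincaré inequality for $P_\mu$, its operator norm is at most the Lipschitz constant of $f$. Hence $A$ is $2^k(1+\kappa)$-Lipschitz. It has mean zero because $F$ does.

*Step 2: a Gaussian limit.* It suffices to prove the result along a further subsequence of any given subsequence. Put $\tilde A=A-\bar A$. We may assume that $v\to v_\infty$ and
$$
\frac{\mathbb E\|\bar A\|^2}{d}\to a_1,\qquad
\frac{\mathbb E[\tilde A^\top(\mu-\bar\mu)]}{d}\to a_2,\qquad
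\frac{\mathbb E\|\tilde A\|^2}{d}\to a_3 .
$$
Because $\hat\mu$ is unbiased,
$$
\mathbb E[\tilde A^\top(\mu-\bar\mu)]=\mathbb E[A^\top(\mu-\bar\mu)]=\mathbb E[A^\top(\hat\mu-\bar\mu)]=\mathbb E[\bar A^\top F].
$$
By (10) and (16), $a_1>0$. Projecting $F$ onto the line spanned by $\bar A$ in $L^2$ gives
$$
b+a_2^2/a_1\ge v_\infty-\gamma . \tag{17}
$$

Let $S\sim N(0,a_1)$. Independently, let $(H,\Theta)$ be centered Gaussian with variances $a_3$ and $b$ and covariance $a_2$. By Lemma A.2, the following conditional laws converge weakly in probability:

- the law of $(c^\top\tilde A,\ \theta-c^\top\bar\mu)$ given $(y,c)$, to that of $(H,\Theta)$;
- the law of $(c^\top\bar A,\ c^\top\tilde A)$ given $c$, to that of $(S,H)$.

For $\zeta\sim N(0,m)$, define
$$
h_0(x)=E\exp\{\zeta x-\zeta^2(a_1+a_3)/2\}.
$$
Then $Eh_0(S+H)=1$. Reweighting the limit law by $h_0(S+H)$ amounts to drawing $\zeta$, and then drawing $S\sim N(\zeta a_1,a_1)$ and $\Theta\sim N(\zeta a_2,b)$ independently. Under this law, $\Theta$ given $S$ is Gaussian with variance
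$$
v'=b+\frac{a_2^2}{a_1+1/m}.
$$
By (17), we can choose $m$ so that $v'\ge v_\infty-2\gamma$.

Put $l=2z\sqrt{v_\infty}-\eta/2$, which we may assume is positive. Our choice of $\gamma$ gives $l<2z\sqrt{v'}$. For a weight $h\ge0$, define
$$
G_h(s)=\sup_xE\big[h(s+H)\,1\{x\le\Theta\le x+l\}\big].
$$
Then
$$
EG_{h_0}(S)=2\Phi\big(l/(2\sqrt{v'})\big)-1<1-\alpha .
$$
Let $h=\min(h_0,N)$, which is bounded and Lipschitz. Since $G_h\le G_{h_0}$, for large $N$ we have
$$
p:=(1-\alpha)Eh(S+H)-EG_h(S)>0 .
$$

*Step 3: contradiction.* Suppose that an interval $C$ satisfies (8) for a given $c$. The weight $h(c^\top A)$ depends only on $\mu$ and is at most $N$. The first part of (8) therefore gives
$$
\mathbb E[h(c^\top A)1\{\theta\in C\}\mid c]\ge(1-\alpha)\,\mathbb E[h(c^\top A)\mid c]-N\varepsilon_d .
$$
The interval $C$ is independent of $\mu$ given $y$. By the second part of (8), the same expectation is at most $\mathbb E[\Psi\mid c]+N\varepsilon_d$, where
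$$
\Psi=\sup_x\mathbb E\big[h(c^\top A)1\{x\le\theta\le x+l\}\mid y,c\big].
$$
Hence
$$
(1-\alpha)\,\mathbb E[h(c^\top A)\mid c]-\mathbb E[\Psi\mid c]\le2N\varepsilon_d . \tag{18}
$$
The left-hand side does not involve $C$.

The first convergence in Step 2 gives $\Psi=G_h(c^\top\bar A)+o_{\mathbb P}(1)$. The required uniformity in $(s,x)$ follows by sandwiching the indicator between Lipschitz functions, since $h$ is bounded and Lipschitz and $\Theta$ has a bounded density.

The function $G_h$ is bounded and continuous. The second convergence in Step 2 now shows that the left-hand side of (18) tends to $p>0$ in probability over $c$. Thus (18) holds only on a set of contrasts whose measure tends to zero. ∎

**Proof of Theorem 3.4.** There are three steps.

*Step 1: $c^\top u$ is close to an endpoint of $J$.* Given $y$, the vector $w$ is standard Gaussian restricted to a polyhedron. The function
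$$
x\mapsto\mathbb P\big(\ell_i\ge x|n_i^\top c|\text{ for all }i\ \big|\ y,c\big),\qquad x\ge0,
$$
is log-concave by Prékopa's theorem. At zero it equals one and has right derivative $-\sum_iB_i|n_i^\top c|$. It is therefore at most $\exp(-x\sum_iB_i|n_i^\top c|)$.

The event in question says that both $u+\tau xc$ and $u-\tau xc$ lie in $K$. By (9), there is a deterministic sequence $h\to0$ such that $c^\top u$ lies within $h$ of an endpoint of $J$ with probability tending to one.

*Step 2: the pivot.* Given $(\mu,c,u^\perp)$, the variable $c^\top u$ has the $N(\theta,1+\tau^2)$ law restricted to $J$. By Step 1, with probability tending to one this law gives mass at least $1/3$ to some interval of length $h$. It is log-concave, so its standard deviation is then at most $3h$.

Replacing $\theta$ by $\vartheta=\theta+\delta$ tilts this law by a fixed exponential factor. By the tail bound for log-concave laws, a draw $u'$ from the tilted law still satisfies $u'=c^\top u+o_{\mathbb P}(1)$.

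In (6), the law of $t'$ given $t'+\tau w'=u'$ is
$$
N\Big(\frac{u'+\tau^2\vartheta}{1+\tau^2},\ \frac{\tau^2}{1+\tau^2}\Big).
$$
Since $(1+\tau^2)t-c^\top u=\tau^2\tilde\theta$, for each fixed $\delta$ we obtain
$$
\mathcal P_{\rm Biv}(\theta+\delta)=\Phi\Big(\frac{\tilde\theta-\theta-\delta}{\sqrt{1+\tau^{-2}}}\Big)+o_{\mathbb P}(1).
$$
The pivot is monotone in $\delta$, and $\tilde\theta-\theta\sim N(0,1+\tau^{-2})$. The assertion about the endpoints follows.

*Step 3: uniform contrasts satisfy (9).* Condition on $y$. Put $\bar w=\mathbb E[w\mid y]$ and $m_i=\mathbb E[\ell_i\mid y]$, so that $m_i$ is the distance from $\bar w$ to the $i$th facet hyperplane of $(K-y)/\tau$. Apply the divergence theorem on this polyhedron to the field $(w-\bar w)e^{-\|w\|^2/2}$. With (2), this gives
$$
\tau^2\Delta W(y)=d-\operatorname{tr}\operatorname{Cov}(w\mid y)=\sum_iB_im_i .
$$

The variable $\ell_i$ has a log-concave density and variance at most one. Suppose that $m_i\ge4$. By Chebyshev's inequality, this density is at most $8/m_i^3$ somewhere in $[0,m_i/2]$. It is also at least $3/(4m_i)>8/m_i^3$ somewhere to the right of $m_i/2$. Unimodality then gives $B_i\le8/m_i^3$.

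For every $N\ge4$, it follows that $B_im_i\le NB_i+8/N^2$, and so
$$
\sum_iB_i\ge\frac dN\Big\{\frac{\tau^2\Delta W(y)}{d}-\frac8{N^2}\Big\}.
$$
By Theorem 3.3(a) and $\liminf v>1$, a large fixed $N$ makes the right-hand side at least a positive constant times $d$, with probability tending to one.

Finally, for uniform $c$, the probability that $|n_i^\top c|<d^{-3/4}$ tends to zero and is the same for all $i$. By Markov's inequality, such indices carry less than half of $\sum_iB_i$ with probability tending to one. The sum in (9) is then at least a positive constant times $d^{1/4}$. ∎
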